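# Inverse-square divergence of the signal-to-noise ratio in a self-tuned two-state system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the signal-to-noise ratio (SNR) of a periodically driven two-state system (TSS) with self-tuning (ST) of its threshold in the limits of weak and large noise. No mean-field closure or weak-signal expansion is used. For any tuning parameters and almost every signal amplitude, however small, the SNR diverges as $K/T^2$ when the noise strength $T$ tends to zero, and $K$ is given explicitly. For a fixed barrier and a subthreshold signal the SNR vanishes exponentially in the same limit. No tuning rule with a bounded firing rate and no clock of its own can give a faster divergence. For large noise we obtain a sharp condition on the tuning parameters for ST to improve the SNR.

## I. INTRODUCTION

Noise can help a threshold device to transmit a signal that is too weak to cross the threshold alone. This is stochastic resonance [1], and the TSS of McNamara and Wiesenfeld [2] is its standard model. The benefit disappears at weak noise, where hopping becomes exponentially rare.

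One remedy, suggested by models of hearing [3], is to let the threshold adapt to the activity of the device [4]. Seo, Krishnan and Munakata [5] applied this to the TSS. They found numerically that ST improves the SNR at weak noise. Guided by an averaged tuning equation, they also found parameters that work better at large noise. Their study leaves open how large the gain can be, which signals benefit, and whether the large-noise gain persists.

Related schemes adapt the noise level [6] or modulate the barrier externally [7]. A diverging SNR at vanishing noise was found, in a Gaussian approximation, for a neuron whose spikes reset the phase of the stimulus [8]. In the TSS the signal is not affected by the output. General upper bounds on the SNR are known in linear response [9], but that regime requires an amplitude much smaller than $T$.

Here we prove that ST reverses the weak-noise behavior: the SNR diverges instead of vanishing. Section II defines the model and Sec. III states the results. In Sec. IV we analyze the threshold dynamics and give the proofs. Section V compares ST with other tuning rules and concludes.

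## II. MODEL

The output $x(t)=\pm1$ changes sign at the rate
$$w(t)=\exp\{-[a(t)+x(t)A\cos\omega t]/T\}. \tag{1}$$
The barrier $a>0$ relaxes between hops and rises by $\beta$ at each hop:
$$da=-\alpha a\,dt+\beta\,dN, \tag{2}$$
where $N(t)$ counts the hops. The constants $\alpha,\beta,\omega,A$ are positive. This is the process simulated in Ref. [5]. The SNR curves there were computed after replacing $dN/dt$ by its average, whereas we keep Eq. (2) as it stands.

The process has a unique periodic steady state. To see this, note that $w\le1$ while $a\ge A$. Considering the last hop made with $a<A$, we obtain
$$a(t+\pi/\omega)\le e^{-\pi\alpha/\omega}a(t)+A+\beta+\beta\mathcal N, \tag{3}$$
with $\mathcal N$ an independent Poisson variable of mean $\pi/\omega$. All steady-state moments of $a$ are therefore bounded uniformly in $T$.

Next, start from any bounded range of $a$ and wait a fixed, sufficiently large number of periods. One hop or two, depending on the initial $x$, lead to $x=1$ with a density of $a$ that is bounded below on $[\beta/3,\beta/2]$. This lower bound is uniform for $T\ge1$.

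By Harris's theorem [10], a drift inequality and such a lower bound imply exponential relaxation of observables that grow polynomially in $a$, with constants depending only on these two bounds. Correlations thus decay exponentially for each $T$, and uniformly for $T\ge1$.

Put $Z_\tau=\int_0^\tau x(t)e^{i\omega t}dt$ and define
$$\mu=\lim_{\tau\to\infty}\frac{\mathbb E Z_\tau}{\tau},\qquad S=\lim_{\tau\to\infty}\frac{\mathbb E|Z_\tau-\mathbb EZ_\tau|^2}{\tau},\qquad R=\frac{2|\mu|^2}{S}. \tag{4}$$
Here $2|\mu|^2$ is the coefficient of $\cos\omega\tau$ in the time-averaged correlation function, and $S$ is the Fourier transform of its decaying part at $\omega$. So $R$ is the SNR in the sense of Ref. [5].

## III. RESULTS FOR TSS

### A. SNR with self-tuning: methodology

Divide time into windows $\omega t=k\pi+\theta$, $-\pi/2\le\theta<\pi/2$, and set
$$\gamma=\alpha/\omega,\qquad \sigma=-(-1)^kx,\qquad u=ae^{\gamma\theta}.$$
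The rate becomes $\exp[(\sigma A\cos\theta-ue^{-\gamma\theta})/T]$. We call the system *armed* when $\sigma=+$.

A hop at phase $\theta$ reverses $\sigma$ and adds $\beta e^{\gamma\theta}$ to $u$. The end of a window reverses $\sigma$ and multiplies $u$ by $e^{-\gamma\pi}$. Otherwise $(\sigma,u)$ is constant. Its values $X_k$ at the beginnings of the windows form a time-homogeneous Markov chain.

Let $Y_k=\sum\sigma e^{i\theta}$, summed over the hops in window $k$, with $\sigma$ taken just before the hop. Then $2Y_k=\int e^{i\omega t}dx$ over that window. Integration by parts gives $|Y_k|\le1+\pi/2$ and $Z_\tau=(2i/\omega)\sum_kY_k+O(1)$. Hence
$$R=\frac{2\omega}{\pi}\frac{|\mathbb EY|^2}{v(Y)},\qquad v(Y)=\limsup_{n\to\infty}\frac1n\operatorname{Var}\sum_{k<n}Y_k . \tag{5}$$
Unless a starting point is indicated, expectations refer to the steady state.

In the armed state the rate is $e^{\psi/T}$, where
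$$\psi(\theta,u)=e^{-\gamma\theta}[F(\theta)-u],\qquad F(\theta)=Ae^{\gamma\theta}\cos\theta .$$
The function $F$ rises from $0$ to its maximum $u_g$, reached at $\theta_g=\arctan\gamma$. Let $\theta(u)$ be the inverse of this rising branch. Without noise a hop occurs when $\psi$ reaches zero, so the chain reduces to the map
$$\Phi(\sigma,u)=\begin{cases}\big(+,\;e^{-\gamma\pi}[u+\beta e^{\gamma\theta(u)}]\big),&\sigma=+,\ u\le u_g,\\ \big(-\sigma,\;e^{-\gamma\pi}u\big),&\text{otherwise.}\end{cases} \tag{6}$$

We call the parameters *regular* if $\Phi$ has a cycle that avoids $(+,u_g)$, has multiplier less than one, and attracts all but countably many states.

Suppose this cycle lasts $m$ windows and has hops at the phases $\theta_1,\dots,\theta_q$. With indices taken modulo $q$, define
$$a_n=A\cos\theta_n,\qquad \kappa_n=\gamma a_n-A\sin\theta_n>0,\qquad \lambda_n=\frac{a_n(\kappa_n+\beta\gamma)}{\kappa_n(a_n+\beta)} .$$
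The multiplier is $\lambda_1\cdots\lambda_q<1$, as Eq. (15) below shows. The linear equations
$$P_n=\frac{ia_ne^{i\theta_n}}{\kappa_n}+\lambda_nP_{n+1},\qquad W_n=\frac1{\kappa_n}\Big[ie^{i\theta_n}+\frac{\beta\gamma P_{n+1}}{a_n+\beta}\Big] \tag{7}$$
therefore have a unique periodic solution. Physically, $W_n$ measures the total effect on the output of a fluctuation at hop $n$, including its effect on later hops through the barrier.

### B. Results for SNR

Let $a_*=\beta/(e^{\pi\alpha/\omega}-1)$.

**Theorem 1 (weak noise).** *Fix $\alpha,\beta,\omega>0$. The parameters are regular for every $A>a_*$ and for Lebesgue almost every $A>0$. For regular parameters, as $T\to0$,*
$$R=\frac K{T^2}\Big[1+O\big(T\ln^5(1/T)\big)\Big],\qquad K=\frac{12\,\omega}{\pi^3m}\,\frac{\big|\sum_ne^{i\theta_n}\big|^2}{\sum_n|W_n|^2}, \tag{8}$$
*and $0<K<\infty$. For $A>a_*$ there is one hop per window, and*
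$$K=\frac{12\,\omega}{\pi^3}\,(A^2-a_*^2). \tag{9}$$

For the values $\alpha=0.03$, $\beta=0.04$, $\omega=0.5$, $A=0.3$ of Ref. [5], these formulas give $a_*\approx0.193$ and $K\approx0.0102$.

**Theorem 2 (large noise).** *For any $\alpha,\beta,\omega,A>0$, as $T\to\infty$,*
$$R=\frac{A^2}{2T^2}\Big[1-\frac{\beta}{\alpha T}+O(T^{-2})\Big]. \tag{10}$$
*For a fixed barrier $a_0$ the same formula holds with $a_0$ in place of $\beta/\alpha$. Thus, at all sufficiently large $T$, ST improves the SNR if $\beta/\alpha<a_0$ and degrades it if $\beta/\alpha>a_0$.*

The choice $\alpha/\beta=0.75$, $a_0=0.5$ of Ref. [5] belongs to the second case. For the process (2), a gain at these values cannot extend to arbitrarily large noise.

## IV. THRESHOLD DYNAMICS AND SNR

### A. Locking in the absence of noise

Discontinuous circle maps are familiar from forced integrate-and-fire models [11], and locking for almost every parameter is known for several families with a gap or a flat interval [12]. Our map has an unbounded derivative, and we also need the stable cycle to be unique. Both points are handled by convexity.

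**Lemma 1.** *Fix $\gamma$ and $A$. The parameters are regular if $a_*<A$, and they are regular for almost every $\beta$.*

After rescaling $u$, the map $\Phi$ depends only on $\gamma$ and $\beta/A$. The lemma therefore gives the first assertion of Theorem 1.

*Proof.* Put $y=\ln(u/u_g)$, $b=\ln\beta$ and $L=2\pi\gamma$, and write $\theta(y)$ for the hop phase. From one armed window to the next, $y$ goes to $y-L$ if $y>0$. If $y\le0$, it goes to
$$f(y,b)=\ln\big[e^y+e^{b+\gamma\theta(y)}/u_g\big]-\frac L2=y+\ln\Big[1+\frac{\beta}{A\cos\theta(y)}\Big]-\frac L2 . \tag{11}$$
Since $\ln F$ is strictly concave, $\theta(y)$ is increasing and strictly convex. The first form in Eq. (11) then shows that $f$ is increasing in each variable, jointly convex, and strictly convex in $y$. The second shows that $\partial_bf\ge\beta/(A+\beta)$, and that $f(y)>y$ exactly when $A\cos\theta(y)<a_*$.

*Step 1: reduction to a circle map.* If $a_*<A\cos\theta_g$, the convex function $f(y)-y$ is positive near $-\infty$ and negative at $0$. It has a single zero, which is a stable fixed point attracting all states.

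Assume from now on that $a_*\ge A\cos\theta_g$. For $y\le-L$,
$$\cos\theta(y)=e^{y+\gamma[\theta_g-\theta(y)]}\cos\theta_g\le e^{-\gamma\pi}\cos\theta_g .$$
Thus $f(y)-y$ has a positive lower bound there, and every orbit enters $y>-L$ and stays.

Restrict $f$ to $(-L,0]$ and extend it by $f(y+L)=f(y)+L$. Modulo $L$, the extended map gives the values of $y$ at successive hops. It is strictly increasing and left-continuous. By Eq. (11) and the last inequality, it jumps upward on $L\mathbb Z$. We call $\Gamma(b)=[y^-(b),y^+(b)]+L\mathbb Z$ the *gap*, where $y^-=f(0)$ and $y^+=f(0^+)$.

Such a map has a rotation number $\rho(b)=\lim f^n(y)/(nL)$ independent of $y$ [13]. By monotonicity, $f^q(y)\ge y+pL$ at a single point implies $\rho\ge p/q$, and likewise with both inequalities reversed.

*Step 2: a criterion for regularity.* Let $\Delta(y)=f^q(y)-y-pL$, with $p/q$ in lowest terms, and suppose that $\Delta$ takes both signs. The function $\Delta$ is periodic. It jumps upward where one of the first $q$ points of the orbit lies in $L\mathbb Z$, and is smooth and strictly convex between jumps.

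Choose $y_1<y_2$ with $\Delta(y_1)>0>\Delta(y_2)$. The supremum of the points of $[y_1,y_2]$ with $\Delta>0$ cannot be a jump. It is therefore a zero of $\Delta$, and strict convexity gives $\Delta'<0$ there. This is a stable cycle avoiding $L\mathbb Z$.

Let $(y',y'')$ be an interval between neighboring points of the lifted cycle. Its images under $f^0,\dots,f^{q-1}$ lie in distinct intervals of this kind modulo $L$. So $\Delta$ has at most one jump in $(y',y'')$. Since $\Delta$ vanishes with negative slope at both ends, it has exactly one, at $y_c$ say.

On $(y_c,y'')$ convexity gives $\Delta>0$, so orbits of $f^q-pL$ converge to $y''$. On $(y',y_c]$ the function $\Delta$ starts negative and has at most one zero. Points where $\Delta<0$ converge to $y'$, and points where $\Delta>0$ move right until they pass $y_c$. At most one point of the interval is not attracted. Since $\Phi$ is countable-to-one, the parameters are regular.

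If $a_*<A$, the criterion holds with $p=0$, $q=1$. Indeed, $f(y)-y$ is positive near $y=-L$ and negative where $\theta(y)=0$.

*Step 3: rational $\rho$.* If $\rho(b)=p/q$ and $\Delta\ge0$ everywhere, any increase of $b$ makes $\inf\Delta>0$ and hence $\rho>p/q$. There is thus at most one such $b$, and the same holds for $\Delta\le0$. Only countably many nonregular parameters have rational $\rho$.

*Step 4: irrational $\rho$.* Let $E$ be the set of $b$ with irrational $\rho$. Take $b_0\in E$ with $a_*>A\cos\theta_g$, and a small $\delta>0$.

First, $\rho(b_0-\delta)<\rho(b_0)$. To see this, write $\rho=\rho(b_0)$ and choose $n_1<n_2<\cdots$ so that the fractional parts of $n_i\rho$ increase. The points $f^{n_i}(0)-\lfloor n_i\rho\rfloor L$ increase and are bounded. Their differences are arbitrarily small positive values of functions $\Delta$ with $p/q<\rho$. Lowering $b$ by $\delta$ lowers each $\Delta$ by at least a fixed amount, which gives $\rho(b_0-\delta)\le p/q$ for one of these fractions.

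Let $g$ be the continuous nondecreasing inverse of $f$, which maps the gap to $L\mathbb Z$. Put $z_n(b)=g^n(0)$. This is continuous and nonincreasing in $b$, and $z_n/(nL)\to-\rho$. If $z_n\in\Gamma$, then $z_{n+1}\in L\mathbb Z$ and $\rho$ is rational.

Off the gap, each branch of $g$ is increasing in $y$ and jointly concave, because $f$ is jointly convex. Therefore $z_n$ is concave on any $b$ interval on which $z_0,\dots,z_{n-1}$ avoid $\Gamma$.

Some $z_n$ meets $\Gamma$ on $[b_0-\delta,b_0]$. Otherwise each $z_n-y^-$ would vary by less than $L$ there, and $\rho$ would be constant. Take the least such $n$, and let $b_1<b_0$ be the last parameter at which $z_n\in\Gamma$. For a suitable integer $k$, the strictly increasing function
$$d(b)=y^-(b)+kL-z_n(b)$$
satisfies $d(b_1)=0$ and $0<d(b_0)<L$.

Choose $c>0$, independent of $\delta$, so that $2cL$ is smaller than the gap length near $b_0$. Put $b_2=b_1-c(b_0-b_1)$. We claim that $z_n$ lies inside the gap throughout $[b_2,b_1)$.

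Decrease $b$ from $b_1$. As long as no earlier $z_j$ has met $\Gamma$, the function $d$ is convex. Hence
$$0>d(b)\ge d(b_0)\,\frac{b-b_1}{b_0-b_1}>-cL ,$$
and $z_n$ lies in the open gap. Suppose that some $z_j$, $j<n$, first met $\Gamma$ before $b_2$ was passed. At that parameter none of $z_0,\dots,z_{n-1}$ is in the open gap, while $z_n$ is. But $z_{j+1}\in L\mathbb Z$ implies $z_n\equiv z_{n-j-1}\pmod L$, a contradiction. This proves the claim.

So a fraction $c/(1+c)$ of the arbitrarily short interval $[b_2,b_0]$ is disjoint from $E$. By Lebesgue's density theorem, $E$ has measure zero. ∎

### B. Fluctuations around the cycle

Fix regular parameters and put $\ell=\ln(1/T)$. The letters $c,C$ denote positive constants independent of $T$. A quantity is *negligible* if it is $O(T^p)$ for every $p$.

Write the cycle as $(\sigma_j,u_j)$, with $j$ taken modulo $m$. Choose small disjoint neighborhoods $U_j$, with coordinate $\xi=\ln(u/u_j)$, such that $\Phi$ contracts $U_j$ into $U_{j+1}$ in suitably weighted norms. Let $U=\bigcup U_j$.

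A transition from $U_j$ to the outside of $U_{j+1}$ requires an extra hop, a missed hop, or a shift of the hop phase by a fixed amount. It has probability at most $e^{-c/T}$.

In a window where the cycle hops, the first hop phase $\Theta$ is determined by
$$\omega^{-1}\int_{-\pi/2}^{\Theta}e^{\psi(\theta,u)/T}d\theta=e^{G}. \tag{12}$$
Here $e^G$ is a unit exponential variable, drawn independently in each window. Thus $G$ has the Gumbel law familiar from escape over a swept barrier [14], and $\operatorname{Var}G=\pi^2/6$.

Let $\kappa=\partial_\theta\psi$ at $\theta(u)$. For $\theta<\theta(u)$ we have $\psi\le-c[\theta(u)-\theta]$. For $|s|\le CT\ell^2$ we have $\psi(\theta(u)+s,u)/T=\kappa s/T+O(T\ell^4)$. The integral up to $\theta(u)+s$ is therefore $(T/\kappa)e^{\kappa s/T}[1+O(T\ell^4)]$. For $|G|\le\ell^2$ this gives
$$\Theta=\theta(u)+\frac T\kappa\Big[\ln\frac{\omega\kappa}T+G\Big]+O(T^2\ell^4). \tag{13}$$

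Call a window starting in $U$ *normal* if it has the same number of hops as the corresponding window of the cycle and $|G|\le\ell^2$. It fails to be normal with negligible probability.

In a normal window $\xi$ is contracted and then displaced by at most $CT\ell^2$. After $\ell^2$ normal windows we thus have $|\xi|\le CT\ell^2$. From then on, with $\Lambda_n=\ln(\omega\kappa_n/T)$, the window containing hop $n$ obeys
$$\Theta-\theta_n=\frac{a_n\xi+T(\Lambda_n+G)}{\kappa_n}+O(T^2\ell^4), \tag{14}$$
$$\xi'=\frac{a_n\xi+\beta\gamma(\Theta-\theta_n)}{a_n+\beta}+O(T^2\ell^4)=\lambda_n\xi+\frac{\beta\gamma T(\Lambda_n+G)}{\kappa_n(a_n+\beta)}+O(T^2\ell^4). \tag{15}$$
Here $\xi'$ is the value in the next window. In a normal window without a hop, $\xi'=\xi$.

This local description is not yet enough. A rare excursion could dominate $S$ if it lasted exponentially long. The next two lemmas exclude this.

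**Lemma 2.** *Let $D(\sigma,u)$ be the mean number of windows needed to reach $U$. For every $\eta>0$ and all sufficiently small $T$,*
$$D\le e^{\eta/T}(1+u).$$
*Moreover, $\mathbb P(X\notin U)\le e^{-c/T}$ in the steady state.*

*Proof.* Let $\mathcal B$ be the set of states whose noiseless orbit avoids $(+,u_g)$ and converges to the cycle. It is open and has countable complement. From a compact subset of $\mathcal B$, the chain reaches $U$ in a bounded number of windows with probability tending to one.

Take any armed state. Nearby states follow its noiseless windows without hops, with probability tending to one, until it reaches an armed level $u_1\le u_g$. Choose $\theta'<\theta(u_1)$ such that $\psi(\theta',u_1)>-\eta/3$ and a hop at $\theta'$ leads into $\mathcal B$. This is possible because only countably many phases are excluded.

For $u$ near $u_1$, the rate is at most one up to phases near $\theta'$, and also after a hop. A single hop in a small fixed interval around $\theta'$ thus has probability at least $ce^{-\eta/(3T)}$. By compactness, from any compact set of armed states with $u>0$, the chain reaches $U$ in bounded time with probability at least $ce^{-\eta/(3T)}$.

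An unarmed state becomes armed with probability at least $e^{-\pi/\omega}$. An armed state with $u\le u_g/2$ hops exactly once with probability bounded below, and then has $u\ge\beta e^{-3\gamma\pi/2}$. The same estimate therefore holds on every bounded set of states. By Eq. (3), a suitable bounded set is reached in mean time at most $C(1+u)$. Repeated attempts give the bound on $D$.

If $X_n\notin U$, the chain has either avoided $U$ up to time $n$ or left it. So
$$\mathbb P(X\notin U)\le \mathbb ED/n+ne^{-c/T}.$$
Take $n\approx e^{c/(2T)}$ and $\eta<c/4$, and decrease $c$. ∎

It follows that, in the steady state, $\mathbb P(X\in U_j)=1/m$ up to a negligible error. It also follows that Eqs. (14) and (15) apply outside an event of negligible probability.

**Lemma 3.** *If $Q_k$ is a bounded function of $X_k$ and of the randomness in window $k$, then*
$$v(Q)\le C\ell^2\|Q\|_2\|Q\|_\infty .$$

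*Proof.* We construct a regeneration time by the standard splitting method [10]. Label the cycle so that $U_0$ is a window with a hop.

Start anywhere in $U$. Allow $\ell^2$ windows for contraction. Then iterate Eq. (15) for another $\ell^2$ windows, and continue until $U_0$ is reached. Outside a negligible event,
$$\xi=\xi_T+T\sum_ic_iG_i+O(T^2\ell^4).$$
Here $\xi_T=O(T\ell)$ is deterministic and independent of the start, and $\sum|c_i|\le C$. By Markov's inequality, $|\xi-\xi_T|\le CT$ with probability at least $1/2$.

Consider a state of $U_0$ with $|\xi-\xi_T|\le CT$. For bounded $G$, Eqs. (12) and (13) show that $\Theta$ has density
$$(\kappa/T)\,e^{G-e^G}[1+o(1)].$$
The derivative $\partial\xi'/\partial\Theta$ is bounded above and away from zero. By Eq. (15), a sufficiently large bounded range of $G$ makes $\xi'$ cover an interval of length $T$ common to all these states. On that interval $\xi'$ has density at least $c/T$.

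Thus, with probability at least $c$, the next state can be drawn from one fixed law $\nu$, independently of the past. Let $\tau_*$ be the first time of such a draw, and put $H(X)=\mathbb E_X\tau_*$.

An attempt starting in $U$ lasts at most $C\ell^2$ windows and succeeds with probability at least $c$. It ends outside $U$ with exponentially small probability. By Lemma 2 with small $\eta$, the moment bounds and the Cauchy–Schwarz inequality, the mean time spent returning to $U$ is $o(1)$. Hence $H\le C\ell^2$ on $U$, and $H\le D+C\ell^2$ everywhere. Since $D=0$ on $U$, Lemma 2 also gives $\|D\|_2=o(1)$. So $\|H\|_2\le C\ell^2$.

Let $h(X)=\mathbb E_XQ_0-\mathbb EQ$. Shifting the sum $\sum_{k<n}h(X_k)$ by $\tau_*$ changes it by at most $2\|h\|_\infty\tau_*$, and the shifted sum starts from $\nu$. Comparing the start at $X$ with the stationary start, we get for every $n$
$$\Big|\sum_{k<n}\mathbb E_Xh(X_k)\Big|\le2\|h\|_\infty\,[H(X)+\mathbb EH].$$
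Summing the covariances of $Q$ with this bound gives
$$v(Q)\le\|Q\|_2^2+16\|Q\|_2\|Q\|_\infty\|H\|_2 . \qquad ∎$$

### C. SNR in the weak noise region

We now prove Eq. (8). Let $\tilde G$ be $G$ clipped to $[-\ell^2,\ell^2]$. If window $j$ of the cycle contains hop $n$, put
$$e_j=e^{i\theta_n}+TW_n(\Lambda_n+\mathbb E\tilde G),$$
and put $e_j=0$ for the other windows. Let $\bar e$ be the average of the $e_j$. Choose bounded periodic constants $\chi_j$ with $\chi_{j+1}-\chi_j=\bar e-e_j$.

Define $\chi=\chi_j+P_n\xi$ on $U_j$, where $n$ is the first hop in or after window $j$. Set $\chi=0$ outside $U$.

In a normal window with a hop, $Y=e^{i\Theta}$. Inserting Eqs. (14) and (15), we find that the terms linear in $\xi$ cancel by Eq. (7):
$$Y+P_{n+1}\xi'-P_n\xi=e^{i\theta_n}+TW_n(\Lambda_n+G)+O(T^2\ell^4).$$
Consequently
$$Y_k=\bar e+\chi(X_k)-\chi(X_{k+1})+M_k+Q_k. \tag{16}$$
Here $M_k=TW_n(\tilde G_k-\mathbb E\tilde G)$ if $X_k$ lies in the neighborhood belonging to hop $n$, and $M_k=0$ otherwise. The remainder $Q_k$ is bounded by a constant, and $|Q_k|\le CT^2\ell^4$ outside a negligible event.

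Split $Q$ into its parts with modulus below and above $CT^2\ell^4$. Applying Lemma 3 to each gives $v(Q)^{1/2}=O(T^2\ell^5)$. The $\chi$ terms telescope. The $M_k$ are martingale differences, so, up to a negligible error,
$$v(M)=\frac{\pi^2T^2}{6m}\sum_n|W_n|^2 .$$

The $W_n$ do not all vanish. Indeed, Eq. (7) implies
$$P_n=a_nW_n+\frac{a_n}{a_n+\beta}P_{n+1},$$
so $W\equiv0$ would force $P\equiv0$, contradicting the second equation in (7). Since $v^{1/2}$ is a seminorm, we obtain $v(Y)=v(M)[1+O(T\ell^5)]$.

Equation (16) also gives $\mathbb EY=m^{-1}\sum_ne^{i\theta_n}+O(T\ell)$. This sum is nonzero because every $\cos\theta_n$ is positive. Substitution into Eq. (5) proves Eq. (8).

For $A>a_*$, Lemma 1 gives $m=q=1$ and $A\cos\theta_1=a_*$. Equation (7) then yields
$$W_1=\frac{ie^{i\theta_1}}{\kappa_1-\gamma a_*}=-\frac{ie^{i\theta_1}}{A\sin\theta_1},$$
which proves Eq. (9). ∎

### D. SNR in the large noise region

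To prove Theorem 2, put $\epsilon=1/T$, $\bar a=\beta/\alpha$ and $s=2-i\omega$. Let $\langle\cdot\rangle$ denote the steady-state average over a period. The generator is
$$\mathcal L\phi=\partial_t\phi-\alpha a\,\partial_a\phi+w\,[\phi(-x,a+\beta)-\phi(x,a)],$$
and $\langle\mathcal L\phi\rangle=0$ for the functions used below. Taylor remainders of $w$ in $\epsilon$ are bounded by polynomials in $a$, so Sec. II controls their means and correlations uniformly.

At $\epsilon=0$, $\mathcal L$ acts triangularly on the functions $xa^ke^{in\omega t}$, with nonzero diagonal entries $in\omega-k\alpha-2$. Their averages are therefore $O(\epsilon)$. In the same way, $\langle a\rangle=\bar a+O(\epsilon)$, and $\langle ae^{in\omega t}\rangle=O(\epsilon)$ for $n\ne0$.

Let $\mu_1=\langle xae^{i\omega t}\rangle$. The choices $\phi=xe^{i\omega t}$ and $\phi=xae^{i\omega t}$ give
$$s\mu=\epsilon A(1-\epsilon\bar a)+2\epsilon\mu_1+O(\epsilon^3),$$
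$$(s+\alpha)\mu_1=\epsilon A(\bar a+\beta/2)-\beta\mu+O(\epsilon^2).$$
Hence
$$\mu=\frac{\epsilon A}{s}\big[1-\epsilon\bar a+\epsilon\zeta+O(\epsilon^2)\big],\qquad \zeta=\frac{2\bar a+\beta-2\beta/s}{s+\alpha}. \tag{17}$$

For the noise, take
$$\phi=\frac{xe^{i\omega t}}s\Big[1-\frac{2\epsilon\beta}{s(s+\alpha)}\Big]\Big[1+\frac{2\epsilon a}{s+\alpha}\Big].$$
Direct substitution shows that $\mathcal L\phi+xe^{i\omega t}$ is a deterministic function of time plus $O(\epsilon^2(1+a)^3)$. By the uniform decay of correlations, the last term changes $S^{1/2}$ by $O(\epsilon^2)$. To this accuracy, $S$ is the variance rate of the martingale formed by the jumps of $\phi$:
$$S=\big\langle w\,|\phi(-x,a+\beta)-\phi(x,a)|^2\big\rangle+O(\epsilon^2)=\frac4{|s|^2}\big[1-\epsilon\bar a+2\epsilon\operatorname{Re}\zeta+O(\epsilon^2)\big]. \tag{18}$$

The terms in $\zeta$ cancel in $R=2|\mu|^2/S$, leaving Eq. (10). For a fixed barrier the same calculation applies with $\alpha=\beta=0$ and $a=\bar a=a_0$. ∎

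## V. OTHER TUNING RULES AND CONCLUSION

We finally ask whether another rule could diverge faster. Let $a(t)$ be any functional of the past output that is bounded below, and let the input be $A\cos(\omega t+\varphi)$. We assume that the rule forgets its initial state and has no clock of its own. Precisely, we require, uniformly in $\varphi$,
$$\mathbb EZ_\tau/\tau\to\mu e^{-i\varphi},\qquad \operatorname{Var}Z_\tau/\tau\to S,\qquad \mathbb EN(\tau)/\tau\to r .$$
Equation (2) and the fixed barrier both satisfy these conditions.

The following bound is the Cramér–Rao argument behind Ref. [9], applied to the phase of a signal of finite amplitude.

**Proposition.** *Every such rule satisfies $R\le2rA^2/T^2$.*

*Proof.* The $\varphi$ derivative of the logarithm of the path probability is
$$\frac AT\int_0^\tau x(t^-)\sin(\omega t+\varphi)\,(dN-w\,dt).$$
This martingale has mean zero and variance at most $(A/T)^2\,\mathbb EN(\tau)$. The Cauchy–Schwarz inequality gives
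$$|\partial_\varphi\mathbb EZ_\tau|\le(A/T)\,[\operatorname{Var}Z_\tau\;\mathbb EN(\tau)]^{1/2}.$$
Integrate over $0\le\varphi\le\delta$, divide by $\tau\delta$, and let $\tau\to\infty$ and then $\delta\to0$. The result is $|\mu|^2\le rS(A/T)^2$. ∎

The proposition has three consequences.

First, a fixed barrier $a_0>A$ has $r\le e^{-(a_0-A)/T}$. For regular parameters the gain from ST therefore obeys
$$\frac{R_{\rm ST}}{R_{\rm fixed}}\ge\frac{K}{2A^2}\,e^{(a_0-A)/T}\,[1+o(1)]\qquad(T\to0).$$
If also $\beta/\alpha<a_0$, the same tuning parameters improve the SNR at both weak and large noise.

Second, the power $T^{-2}$ is the best possible at bounded firing rate. ST does have a bounded rate, since Eq. (2) gives $r=\alpha\langle a\rangle/\beta$.

Third, for $A>a_*$ the steady state concentrates on the cycle with one hop per window, so $r\to\omega/\pi$. By Eq. (9), the SNR then reaches the fraction $(6/\pi^2)(1-a_*^2/A^2)$ of the bound. For $a_*\ll A$, no rule with the same firing rate can exceed the simple rule (2) by more than a factor of about $\pi^2/6$.

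In summary, ST lowers the barrier until the signal itself triggers the hops. The output locks to the input for almost every amplitude, and the only noise left at leading order is a timing jitter of order $T$. This gives the law $R\sim K/T^2$ without any adjustment of the device to the amplitude.

We have not determined the SNR on the exceptional null set of amplitudes or at intermediate noise. The weak-noise hops occur where the activation energy is close to zero, so Theorem 1 is a statement about the rates (1). The double-well system considered in Ref. [5] does not reduce to these rates there and needs a separate analysis.
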